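\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hirschman's uncertainty principle of arbitrary orders]
{A Mellin approach to Hirschman's uncertainty principle of arbitrary orders:
sharp constants, optimizers and sharp stability}
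\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschman's uncertainty principle bounds $\|u\|_2$ by a product of powers of
$\||x|^{\alpha}u\|_2$ and $\|(-\Delta)^{\beta/2}u\|_2$. We show that, for all
$\alpha,\beta>0$ and in every dimension, it is equivalent to a three lines inequality
in the Hardy space of a strip, with an explicit weight. It follows that the optimizer
is radial and unique up to multiples and dilations, also for the higher orders, where
neither rearrangement nor positivity is available. We obtain an exact formula for the
sharp constant, whose determination was posed as an open problem by Kumar,
Ponce-Vanegas and Vega. The constant is the first zero of an explicit entire function,
and it lies between two explicit sequences that converge to it geometrically. Its
asymptotics for small orders, large orders and large dimensions are found in closed
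form. Finally, we prove a stability estimate with a chain of remainder terms. When
$\alpha=\beta\geq1$ and $N\geq2$, or when $\alpha+\beta>\frac12$ and $N$ is large, the
sharp stability constant is the difference between the sharp constants in dimensions
$N+2$ and $N$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{The Heisenberg Uncertainty Principle and its stability}

We write $\|\cdot\|$ for the $L^2$ norm and
$\widehat u(\xi)=(2\pi)^{-N/2}\int_{\R^N}u(x)e^{-ix\cdot\xi}dx$ for the unitary
Fourier transform. The Heisenberg Uncertainty Principle (HUP) states that
$\||x|u\|\,\|\nabla u\|\geq\frac N2\|u\|^2$, with equality for Gaussians. Its
stability was proved by McCurdy and Venkatraman \cite{MV}, and the sharp form is due to
Cazacu, Flynn, Lam and Lu \cite{CFLL}.

\begin{theorema}\label{TA}
For $u\in C_0^\infty(\R^N)$,
\[
\||x|u\|\,\|\nabla u\|-\frac N2\|u\|^2\geq
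\inf_{c,\ \rho>0}\big\|u-ce^{-\rho|x|^2}\big\|^2,
\]
and the constant $1$ on the right is sharp.
\end{theorema}

Weighted, second order and vector-valued versions have been studied intensively; see
\cite{Chen,DDLLN,DLLN1} and the references there. Do, Lam, Lu and Nguyen \cite{DLLN2}
reached fractional orders by applying the first order Caffarelli--Kohn--Nirenberg
inequalities to $\widehat u$. One of their results is the following.

\begin{theorema}\label{TB}
For $N\geq2$ and $s\geq0$ one has the sharp inequality
\[
\||x|u\|\,\|(-\Delta)^{s/2}u\|\geq\frac{N+s-1}{2}\,\|(-\Delta)^{(s-1)/4}u\|^2,
\]
with equality exactly when $\widehat u=ce^{-\rho|\xi|^{1+s}}$.
\end{theorema}

They also prove the stability of this inequality. Their method requires one of the two
factors to be of first order on the Fourier side. As they point out, this excludes
the inequality in which both orders are arbitrary. That inequality is the subject of
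the present paper.

\subsection{Hirschman's uncertainty principle}

Let $N\geq1$ and $\alpha,\beta>0$, and put
\[
\omega:=\alpha+\beta,\qquad \theta:=\frac{\beta}{\omega},\qquad
\kappa:=\frac{\alpha\beta}{\omega}.
\]
Let $X$ be the space of all $u\in L^2(\R^N;\C)$ such that $|x|^\alpha u$ and
$(-\Delta)^{\beta/2}u$ are in $L^2$. We denote by $\mu_N=\mu_N(\alpha,\beta)$ the best
constant in
\begin{equation}\label{Hir}
\||x|^\alpha u\|^{2\theta}\,\|(-\Delta)^{\beta/2}u\|^{2(1-\theta)}\geq\mu_N\|u\|^2,
\qquad u\in X.
\end{equation}
The fact that $\mu_N>0$ goes back to Hirschman \cite{Hir}; see also \cite{CP,FS}.
Explicit lower bounds follow from entropic uncertainty relations \cite{ZPSD}, and
Beckner \cite{Bec} found the sharp logarithmic inequality that corresponds to
$\alpha,\beta\to0$.

For $\alpha=\beta=\delta\in(0,1)$, Kumar, Ponce-Vanegas and Vega \cite{KPV} showed
that an optimizer exists and decays like $|x|^{-N-4\delta}$. They asked for the value
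of the sharp constant $a_\delta$, and the question is recalled in \cite{DLLN2}. With
the factor $2\pi$ in the exponent of the Fourier transform, this constant is given by
$a_\delta^2=(2\pi)^{-\delta}\mu_N(\delta,\delta)$.

By scaling, $\mu_N$ is the bottom of the spectrum of
\[
H:=\theta|x|^{2\alpha}+(1-\theta)(-\Delta)^\beta .
\]
If $\min\{\alpha,\beta\}\leq1$, then $e^{-tH}$ preserves positivity in $x$ or in $\xi$,
and the Perron--Frobenius theorem shows that the ground state is unique and radial.
For $\alpha,\beta>1$ this argument and the rearrangement inequalities both fail. We
are not aware of any result on the symmetry or the uniqueness of optimizers for
general orders in that range.

\subsection{The approach, and the optimizers}

On each spherical harmonic sector, the three norms in \eqref{Hir} are weighted $L^2$
norms of one holomorphic function on the lines $\re z=\alpha$, $\re z=-\beta$ and
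$\re z=0$. The weights on the first two lines can be removed together by dividing by
an outer function. Only one weight remains, on the middle line, and it can be
computed.

Let $\psi=\Gamma'/\Gamma$. For $\lambda>0$ and $t\in\R$ we define
\begin{equation}\label{defLG}
\Lambda_\lambda(t):=\log2+\re\psi\Big(\frac{\lambda+it}{2}\Big),\qquad
G(t):=\frac1{4\pi}\log\Big(1+\frac{\sin^2\pi\theta}{\sinh^2\frac{\pi t}{2\omega}}\Big),
\end{equation}
and $M_\lambda:=\exp(2\,G*\Lambda_\lambda)$. By Lemma \ref{LM} below,
\begin{equation}\label{defM}
\log M_\lambda(t)=2\int_0^\infty\Big(\kappa e^{-\tau}
-\frac{\sinh\alpha\tau\,\sinh\beta\tau}{\sinh\omega\tau\,\sinh\tau}\,
e^{(1-\lambda)\tau}\cos t\tau\Big)\frac{d\tau}{\tau}.
\end{equation}
Our main tool, Proposition \ref{Pnormal}, says that \eqref{Hir} on the sector of
degree $\ell$ is equivalent, with $\lambda=\frac N2+\ell$, to
\[
\Big(\int_\R|\Psi(\alpha+it)|^2dt\Big)^{\theta}
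\Big(\int_\R|\Psi(-\beta+it)|^2dt\Big)^{1-\theta}
\geq\mu\int_\R\frac{|\Psi(it)|^2}{M_\lambda(t)}\,dt
\]
for all $\Psi$ in the Hardy space of the strip $-\beta<\re z<\alpha$. The first
consequence is a complete description of the optimizers.

\begin{theorem}\label{Topt}
Let $N\geq1$ and $\alpha,\beta>0$. There is a real-valued radial function $Q\in X$,
with $\|Q\|=1$ and $\||x|^\alpha Q\|=\|(-\Delta)^{\beta/2}Q\|$, such that equality holds
in \eqref{Hir} exactly on
\[
\cM:=\{c\,Q(\rho\,\cdot):\ c\in\C,\ \rho>0\}.
\]
If $\alpha=\beta$, then $\widehat Q=Q$.

Moreover, let $Y$ be a spherical harmonic of degree $\ell$ and
$\lambda=\frac N2+\ell$. On the functions $f(|x|)Y(x/|x|)$, the spectrum of $H$
consists of simple eigenvalues $E_0(\lambda)<E_1(\lambda)<\cdots$, which depend on $N$
and $\ell$ only through $\lambda$. They satisfy $E_n(\lambda)<E_n(\lambda+1)$ and
$E_0(\frac N2+\ell)=\mu_{N+2\ell}$.
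\end{theorem}

\subsection{The sharp constant}

We write $M:=M_{N/2}$ and
\begin{equation}\label{defk}
k(t):=\frac{1}{4\omega\,\theta^\theta(1-\theta)^{1-\theta}\,
\sin\big(\pi\theta+\frac{i\pi t}{2\omega}\big)} .
\end{equation}
For integers $n>\frac1{2\kappa}$, and with $t_{n+1}:=t_1$, let
\begin{equation}\label{defT}
T_n:=\int_{\R^n}\prod_{j=1}^n\frac{k(t_j-t_{j+1})}{M(t_j)}\,dt_1\cdots dt_n .
\end{equation}

\begin{theorem}\label{Tconst}
Let $N\geq1$ and $\alpha,\beta>0$. For $n>\frac1{2\kappa}$ the integral $T_n$ converges
absolutely and equals $\sum_{j\geq0}E_j(\frac N2)^{-n}$. One has
\begin{equation}\label{ER}
T_n^{-1/n}<\mu_N<\frac{T_n}{T_{n+1}},
\end{equation}
and both bounds converge to $\mu_N$ geometrically. The function
\[
Z(E):=\exp\Big(-\sum_{n>1/(2\kappa)}\frac{T_nE^n}{n}\Big),\qquad |E|<\mu_N,
\]
extends to an entire function. Its zeros are the numbers $E_j(\frac N2)$, and the
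first one is $\mu_N$. If $2\kappa>1$, then for all $E\in\C$
\begin{equation}\label{gas}
Z(E)=\sum_{n\geq0}\frac{(-k(0)E)^n}{n!}\int_{\R^n}
e^{-4\pi\sum_{i<j}G(t_i-t_j)}\prod_{j=1}^n\frac{dt_j}{M(t_j)} .
\end{equation}
\end{theorem}

For $\alpha=\beta=\delta$, the constant of \cite{KPV} is therefore
\[
a_\delta^2=\frac{4\delta}{(2\pi)^{\delta}}\lim_{n\to\infty}\Bigg(\int_{\R^n}
\prod_{j=1}^n\frac{dt_j}{M(t_j)\cosh\frac{\pi(t_j-t_{j+1})}{4\delta}}\Bigg)^{-1/n},
\]
where
\[
\log M(t)=\int_0^\infty\Big(\delta e^{-\tau}
-\frac{\tanh\delta\tau}{\sinh\tau}\,e^{(1-N/2)\tau}\cos t\tau\Big)\frac{d\tau}\tau .
\]
This is an exact formula, but not an elementary closed form. We do not expect one for
general orders, since $(\alpha,\beta)=(2,1)$ is the quartic oscillator. The single
integral $M(0)$ does determine $\mu_N$ up to an explicit factor, and it leads to closed
forms in three limiting regimes.

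\begin{theorem}\label{Tasym}
Let $\eta:=\alpha\beta\big(|\psi''(\frac N4)|/(2\omega)\big)^{1/2}$. Then
\begin{equation}\label{twosided}
M(0)<\mu_N\leq M(0)\min\Big\{e^{\eta},\sqrt{e(1+\eta^2)}\Big\}.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] If $\alpha,\beta$ are fixed and $N\to\infty$, then
$\mu_N^{1/(2\kappa)}=\frac N2-1+\sqrt{\frac{\alpha+\beta}2}+o(1)$.
\item[(ii)] If $N$ is fixed and $\alpha=\beta=\delta\to0$, then
\[
\log\mu_N=\Big(\log2+\psi\big(\tfrac N4\big)\Big)\delta
+\tfrac12\big|\psi''\big(\tfrac N4\big)\big|^{1/2}\delta^{3/2}+o(\delta^{3/2}).
\]
\item[(iii)] If $N$ is fixed and $\alpha=\beta=\delta\to\infty$, then
$\mu_N^{1/\delta}/\delta\to2^{7/3}\mathsf A^{-12}\approx0.2547$, where $\mathsf A$ is
the Glaisher--Kinkelin constant.
\end{enumerate}
\end{theorem}

The first coefficient in (ii) is the constant of Beckner's logarithmic uncertainty
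principle. For comparison with (iii), Gaussians give the limit $1/e\approx0.3679$.

\subsection{Sharp stability}

The deficit of \eqref{Hir} is
\[
\mathcal D(u):=\||x|^\alpha u\|^{2\theta}\|(-\Delta)^{\beta/2}u\|^{2(1-\theta)}
-\mu_N\|u\|^2 .
\]
We denote by $u_\ell$ the component of $u$ of spherical harmonic degree $\ell$. When
$N=1$, only the even part $u_0$ and the odd part $u_1$ occur.

\begin{theorem}\label{Tstab}
Let $N\geq1$ and $\alpha,\beta>0$. For every $u\in X$,
\begin{equation}\label{chain}
\mathcal D(u)\geq\Big(E_1\big(\tfrac N2\big)-\mu_N\Big)\inf_{v\in\cM}\|u_0-v\|^2
+\sum_{\ell\geq1}(\mu_{N+2\ell}-\mu_N)\|u_\ell\|^2 .
\end{equation}
All the coefficients are positive, and each coefficient $\mu_{N+2\ell}-\mu_N$ is sharp.
Assume in addition that
\begin{enumerate}
\item[(a)] $\alpha=\beta\geq1$ and $N\geq2$; or
\item[(b)] $\alpha+\beta>\frac12$ and $N$ is sufficiently large, depending on
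$\alpha,\beta$.
\end{enumerate}
Then
\begin{equation}\label{stab}
\mathcal D(u)\geq(\mu_{N+2}-\mu_N)\inf_{v\in\cM}\|u-v\|^2 ,
\end{equation}
and this constant is sharp and attained.
\end{theorem}

For $\alpha=\beta=1$ we have $\mu_{N+2}-\mu_N=1$, and \eqref{stab} is Theorem
\ref{TA}. In general, \eqref{chain} gives \eqref{stab} with the positive constant
$\min\{E_1(\frac N2),\mu_{N+2}\}-\mu_N$. The threshold in (b) comes from a crossing of
levels: we will see that $E_1(\frac N2)<\mu_{N+2}$ if $\alpha+\beta<\frac12$ and $N$ is
large. We do not determine the best stability constant when $E_1(\frac N2)<\mu_{N+2}$.

\subsection{Comparison with the literature}

The Mellin transform is the standard tool for inequalities between two homogeneous
quadratic forms, such as those of Herbst \cite{Her}, Beckner \cite{Bec} and Yafaev
\cite{Yaf}. There both forms have the same degree, and the problem is diagonal. In
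\eqref{Hir} the three forms have different degrees, and the outer function takes the
place of the diagonalization.

For $\beta=1$, $H$ is a Schr\"odinger operator. Its spectral determinant is studied in
\cite{DT}, and the order of its levels in \cite{BGM}. The operator
$x^2+\sqrt{-d^2/dx^2}$ is solved by Airy functions \cite{LM}. For $\beta<1$, the
simplicity of radial eigenvalues with radial nondecreasing potentials is due to Frank,
Lenzmann and Silvestre \cite{FLS}, who use an extension problem. Our proof of
simplicity is different and works for all orders.

Several ingredients have precedents elsewhere. Kashaev and Mari\~no \cite{KM} showed
that the inverses of certain three-term difference operators have kernels of Cauchy
type, and used this to compute spectral traces. Our kernel is an analogue of theirs.
Fateev, Lukyanov and Zamolodchikov \cite{FLZ} studied the 't~Hooft equation, which is
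related to the case $\alpha=\beta=\frac12$, through a difference equation in a strip.
Functions of double gamma type, like \eqref{defM}, occur in the theory of stable
processes \cite{Kuz}. The use of Blaschke factors for restriction operators on Hardy
spaces goes back to Fisher and Micchelli \cite{FM}. The passage from traces to
\eqref{ER} is the classical method of Euler and Rayleigh.

\subsection*{Organization of the paper}

Section \ref{Sprelim} contains the Mellin dictionary and the properties of
$M_\lambda$. In Section \ref{Snormal} we derive the normal form and prove Theorem
\ref{Topt}. Theorems \ref{Tconst} and \ref{Tasym} are proved in Section \ref{Sconst},
and Theorem \ref{Tstab} in Section \ref{Sstab}.

\section{Preliminaries}\label{Sprelim}

\subsection{Hardy spaces and the Mellin dictionary}

For a function $h$ on $\R$ we write $\widetilde h(z):=\int_\R h(y)e^{zy}dy$. For $a<b$,
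let $H^2(a,b)$ be the space of holomorphic functions $\Psi$ on $a<\re z<b$ with
$\sup_{a<\sigma<b}\int|\Psi(\sigma+it)|^2dt<\infty$. By the Paley--Wiener theorem,
$h\mapsto\widetilde h$ is a bijection from $\{h:e^{ay}h,\,e^{by}h\in L^2\}$ onto
$H^2(a,b)$. The map $\sigma\mapsto\widetilde h(\sigma+i\,\cdot)$ is continuous from
$[a,b]$ to $L^2$, and
\begin{equation}\label{PW}
\frac1{2\pi}\int_\R|\widetilde h(\sigma+it)|^2dt=\|e^{\sigma y}h\|^2,
\qquad a\leq\sigma\leq b.
\end{equation}

For $\lambda>0$, let $\Gamma_\lambda(z):=2^{z/2}\Gamma(\frac{\lambda+z}2)$. We define a
unitary map $g\mapsto g^\sharp$ of $L^2(\R)$ by
\begin{equation}\label{sharp}
\widetilde{g^\sharp}(it)=\frac{\Gamma_\lambda(it)}{\Gamma_\lambda(-it)}\,
\widetilde g(-it).
\end{equation}
This is the Hankel transform in the variable $y=\log r$. The next lemma is classical.

\begin{lemma}\label{Ldict}
Let $Y$ be a spherical harmonic of degree $\ell$ with unit norm, let
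$\lambda=\frac N2+\ell$, and let $u(x)=|x|^{-N/2}g(\log|x|)Y(x/|x|)$. Then
$\widehat u(\xi)=(-i)^\ell|\xi|^{-N/2}g^\sharp(\log|\xi|)Y(\xi/|\xi|)$. In particular,
\[
\|u\|=\|g\|,\qquad \||x|^\alpha u\|=\|e^{\alpha y}g\|,\qquad
\|(-\Delta)^{\beta/2}u\|=\|e^{\beta y}g^\sharp\|.
\]
\end{lemma}

\begin{proof}
For $c>0$, let $g_c(y)=\exp(\lambda y-\frac c2e^{2y})$. Then
$\widetilde{g_c}(z)=2^{\lambda/2-1}c^{-(\lambda+z)/2}\Gamma_\lambda(z)$, so
$g_c^\sharp=c^{-\lambda}g_{1/c}$. For $g=g_c$ the claim is thus Hecke's identity. Up to
constant factors, the $g_c$ are the translates of one function whose Fourier transform
has no zeros. Hence they span a dense subspace of $L^2(\R)$.
\end{proof}

For every real $\lambda>0$ we set
$X_\lambda:=\{g\in L^2(\R):e^{\alpha y}g,\ e^{\beta y}g^\sharp\in L^2\}$. We denote by
$E_0(\lambda)\leq E_1(\lambda)\leq\cdots$ the min--max values of
\[
\frac{\theta\|e^{\alpha y}g\|^2+(1-\theta)\|e^{\beta y}g^\sharp\|^2}{\|g\|^2},
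\qquad g\in X_\lambda\setminus\{0\}.
\]
We will need the harmonic oscillator for real $\lambda$. With $r=e^y$, the Laguerre
functions $g_n=r^\lambda L_n^{(\lambda-1)}(r^2)e^{-r^2/2}$ form an orthogonal basis of
$L^2(\R,dy)$. Their generating function and $g_c^\sharp=c^{-\lambda}g_{1/c}$ give
$g_n^\sharp=(-1)^ng_n$. The three-term recurrence then yields
$\frac12\big(r^2g_n+(r^2g_n^\sharp)^\sharp\big)=(\lambda+2n)g_n$. Therefore
\begin{equation}\label{HO}
E_n(\lambda)=\lambda+2n\qquad\text{if }\alpha=\beta=1 .
\end{equation}

\subsection{The Green function and the weight}

Let $\Omega:=\{-\beta<\re z<\alpha\}$. The function
$\zeta(z):=e^{i\pi(z+\beta)/\omega}$ maps $\Omega$ conformally onto the upper
half-plane, and it maps the imaginary axis onto the ray $\arg\zeta=\pi\theta$. The
Dirichlet Green function of $-\Delta$ in $\Omega$ is
\[
\mathcal G(z,z')=\frac1{4\pi}\log\Big(1+
\frac{4\im\zeta(z)\im\zeta(z')}{|\zeta(z)-\zeta(z')|^2}\Big).
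\]
It follows that $\mathcal G(it,is)=G(t-s)$ and that
\begin{equation}\label{Gbound}
0\leq\mathcal G(\sigma+it,is)\leq
\frac1{4\pi}\log\Big(1+\sinh^{-2}\frac{\pi(t-s)}{2\omega}\Big).
\end{equation}
The Fourier transform in $t$ of $\mathcal G(\sigma+it,0)$ is the Dirichlet Green
function of $-\partial_\sigma^2+\tau^2$ on $(-\beta,\alpha)$ with pole at $0$. Hence
\begin{equation}\label{Ghat}
\int_\R G(t)\cos t\tau\,dt=
\frac{\sinh\alpha\tau\,\sinh\beta\tau}{\tau\sinh\omega\tau},\qquad
\int_\R G=\kappa,\qquad\int_\R t^2G=\frac23\kappa\alpha\beta .
\end{equation}
The function $G$ is even and decreasing on $(0,\infty)$. If $R$ is even and has a
bounded derivative, then
\begin{equation}\label{conv}
(G*R)'(t)=\int_0^\infty R'(s)\big(G(t-s)-G(t+s)\big)ds .
\end{equation}
So $G*R$ is nondecreasing on $(0,\infty)$ whenever $R$ is.

\begin{lemma}\label{LM}
Let $\lambda>0$ and $q_\lambda:=\frac14|\psi''(\frac\lambda2)|$. The function
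$M_\lambda$ satisfies \eqref{defM}. It is even, nondecreasing on $(0,\infty)$, and
comparable to $(1+|t|)^{2\kappa}$. Moreover,
\begin{gather}
\kappa q_\lambda t^2\Big(1-\frac{t^2+4\alpha\beta}{\lambda^2}\Big)
\leq\log\frac{M_\lambda(t)}{M_\lambda(0)}\leq\kappa q_\lambda t^2,\label{Mquad}\\
0\leq\log M_\lambda(0)-2\kappa\Lambda_\lambda(0)\leq\tfrac23\kappa\alpha\beta q_\lambda .
\label{Mzero}
\end{gather}
If $\lambda\geq\frac12$, then $M_{\lambda+1}(t)>M_\lambda(t)$ for all $t$.
\end{lemma}

\begin{proof}
Gauss' integral for $\psi$ gives
\begin{equation}\label{Gauss}
\Lambda_\lambda(t)=\int_0^\infty\Big(\frac{e^{-\tau}}\tau
-\frac{e^{(1-\lambda)\tau}}{\sinh\tau}\cos t\tau\Big)d\tau .
\end{equation}
The integrand is $O\big((1+|t|)e^{-c\tau}\big)$ for some $c>0$. So \eqref{defM} follows
from \eqref{Ghat} and Fubini's theorem.

With $c_j=\lambda+2j$, the series for $\psi$ gives
\[
\Lambda_\lambda(t)=\Lambda_\lambda(0)+\sum_{j\geq0}\frac{2t^2}{c_j(c_j^2+t^2)},
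\qquad
\Lambda_\lambda''(t)=\sum_{j\geq0}\re\frac4{(c_j+it)^3}.
\]
Thus $\Lambda_\lambda$ is even and increasing on $(0,\infty)$. By Stirling's formula,
$\Lambda_\lambda(t)=\log|t|+o(1)$ as $|t|\to\infty$. With \eqref{Ghat} and
\eqref{conv}, this gives the monotonicity and the growth of $M_\lambda$.

Next, $\Lambda_\lambda''(0)=q_\lambda$ and
$|\Lambda_\lambda''''|\leq48\sum_jc_j^{-5}\leq12q_\lambda/\lambda^2$. Hence
\[
q_\lambda(1-6t^2/\lambda^2)\leq\Lambda_\lambda''(t)\leq q_\lambda .
\]
Convolving with $2G$ and integrating twice, we obtain \eqref{Mquad}. The estimate
\eqref{Mzero} follows from
$0\leq\Lambda_\lambda(t)-\Lambda_\lambda(0)\leq\frac12q_\lambda t^2$ and \eqref{Ghat}.

Finally, by \eqref{Gauss},
\[
\Lambda_{\lambda+1}(t)-\Lambda_\lambda(t)
=\int_0^\infty\frac{e^{-(\lambda-1/2)\tau}}{\cosh(\tau/2)}\cos t\tau\,d\tau .
\]
For $\lambda=\frac12$ this equals $\pi/\cosh\pi t$. For $\lambda>\frac12$ it is the
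Poisson integral of that function at height $\lambda-\frac12$. In both cases it is
positive, and so $M_{\lambda+1}>M_\lambda$.
\end{proof}

\section{The normal form, and the proof of Theorem \ref{Topt}}\label{Snormal}

\subsection{The normal form}

Let
\[
V(y):=\theta e^{2\alpha y}+(1-\theta)e^{-2\beta y}\geq1,\qquad
\cH:=L^2(\R,V\,dy).
\]
Then $h\mapsto\widetilde h$ maps $\cH$ onto $H^2(-\beta,\alpha)$.

\begin{proposition}\label{Pnormal}
For every $\lambda>0$ there is a linear bijection $g\mapsto h$ from $X_\lambda$ onto
$\cH$ such that
\begin{equation}\label{normal}
\|e^{\alpha y}g\|=\|e^{\alpha y}h\|,\qquad
\|e^{\beta y}g^\sharp\|=\|e^{-\beta y}h\|,\qquad
\|g\|^2=\frac1{2\pi}\int_\R\frac{|\widetilde h(it)|^2}{M_\lambda(t)}\,dt .
\end{equation}
If $\alpha=\beta$, then $g^\sharp$ corresponds to $h(-\,\cdot)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the outer function.} For $z=\sigma+it\in\overline\Omega$, let
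\[
P(z):=\log\big|\Gamma_\lambda(|\sigma|+it)\big|,\qquad
U(z):=\int_\R\mathcal G(z,is)\Lambda_\lambda(s)\,ds .
\]
By \eqref{Gbound} and dominated convergence, $U$ is continuous on $\overline\Omega$ and
vanishes on $\partial\Omega$. It also satisfies
\begin{equation}\label{Ubound}
-C\leq U(\sigma+it)\leq C\log(2+|t|),\qquad e^{2U(it)}=M_\lambda(t).
\end{equation}
The function $P$ is continuous, and harmonic for $\sigma\neq0$. The jump of
$\partial_\sigma P$ across $\sigma=0$ is
$2\re(\Gamma_\lambda'/\Gamma_\lambda)(it)=\Lambda_\lambda(t)$. Thus $\Delta P$ and
$-\Delta U$ both equal the measure $\Lambda_\lambda(t)\,dt$ on the imaginary axis. So
$P+U$ is harmonic in $\Omega$, and there is a zero-free holomorphic function $O$ on
$\Omega$ with $|O|=e^{P+U}$. The correspondence between $g$ and $h$ will be
\begin{equation}\label{corr}
\widetilde h(it)=\frac{O(it)}{\Gamma_\lambda(it)}\,\widetilde g(it)
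=\frac{O(it)}{\Gamma_\lambda(-it)}\,\widetilde{g^\sharp}(-it),
\end{equation}
where the second equality is \eqref{sharp}.

\emph{Step 2: from $h$ to $g$.} Let $h\in\cH$, and set
$F_\pm(z):=\Gamma_\lambda(z)\widetilde h(\pm z)/O(\pm z)$. We consider $F_+$ on
$0<\re z<\alpha$ and $F_-$ on $0<\re z<\beta$. There,
\[
|F_\pm(z)|=e^{-U(\pm z)}|\widetilde h(\pm z)| .
\]
Since $e^{-U}$ is bounded, $F_+\in H^2(0,\alpha)$ and $F_-\in H^2(0,\beta)$. Write
$F_+=\widetilde g$. By \eqref{sharp}, $F_-$ and $\widetilde{g^\sharp}$ agree on the
imaginary axis. Hence $g\in X_\lambda$, and \eqref{corr} holds. Since $U=0$ on
$\partial\Omega$, the identities \eqref{normal} follow from \eqref{PW} and
\eqref{Ubound}. The map $h\mapsto g$ is clearly injective.

\emph{Step 3: from $g$ to $h$.} Let $g\in X_\lambda$ and $0<\varepsilon<1$. By
\eqref{Ubound},
\[
e^{\varepsilon z^2}\frac{O(z)}{\Gamma_\lambda(z)}\,\widetilde g(z)\in H^2(0,\alpha),
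\qquad
e^{\varepsilon z^2}\frac{O(z)}{\Gamma_\lambda(-z)}\,\widetilde{g^\sharp}(-z)
\in H^2(-\beta,0).
\]
These two functions have the same boundary values on the imaginary axis. So they are
the transforms of one function $h_\varepsilon\in\cH$. Since $U=0$ on $\partial\Omega$,
\[
\|e^{\alpha y}h_\varepsilon\|\leq e^{\alpha^2}\|e^{\alpha y}g\|,\qquad
\|e^{-\beta y}h_\varepsilon\|\leq e^{\beta^2}\|e^{\beta y}g^\sharp\|.
\]
Any weak limit $h\in\cH$ of $h_\varepsilon$ as $\varepsilon\to0$ satisfies
\eqref{corr}. Thus the map of Step 2 is onto.

Finally, if $\alpha=\beta$, then $|O(-z)|=|O(z)|$, and so $O$ is even. The last
assertion now follows from \eqref{corr}.
\end{proof}

\subsection{The integral operator}

Let $W\geq0$ be continuous and positive almost everywhere, with $W(t)\to0$ as
$|t|\to\infty$. On $H^2(-\beta,\alpha)$ we consider the Hermitian forms
\begin{align*}
\cA(\Phi,\Psi)&:=\frac\theta{2\pi}\int_\R(\Phi\overline\Psi)(\alpha+it)\,dt
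+\frac{1-\theta}{2\pi}\int_\R(\Phi\overline\Psi)(-\beta+it)\,dt,\\
\cB_W(\Phi,\Psi)&:=\frac1{2\pi}\int_\R(\Phi\overline\Psi)(it)\,W(t)\,dt .
\end{align*}
We write $\cA(\Psi)=\cA(\Psi,\Psi)$, and similarly for $\cB_W$. Note that
$\cA(\widetilde h)=\int V|h|^2$. Let $E_n[W]$ be the min--max values of $\cA/\cB_W$. By
Proposition \ref{Pnormal},
\begin{equation}\label{EW}
E_n(\lambda)=E_n[1/M_\lambda].
\end{equation}

\begin{lemma}\label{Lkernel}
The values $E_n[W]$ are eigenvalues and tend to infinity. Their reciprocals are the
nonzero eigenvalues of the compact nonnegative operator $K_W$ on $L^2(\R)$ with kernel
$W(s)^{1/2}k(s-t)W(t)^{1/2}$. If $\alpha=\beta$ and $W$ is even, then the minimizers of
$\cA/\cB_W$ and the top eigenfunction of $K_W$ are even.
\end{lemma}

\begin{proof}
Define $J$ on $L^2(\R)$ by $Jf(t):=(W(t)/2\pi)^{1/2}\,\widetilde h(it)$, where
$h=V^{-1/2}f$. This operator is injective. It is compact, since $W$ and $1/V$ vanish at
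infinity. Moreover $\cB_W(\widetilde h)/\cA(\widetilde h)=\|Jf\|^2/\|f\|^2$. So the
numbers $1/E_n[W]$ are the eigenvalues of $J^*J$, hence the nonzero eigenvalues of
$JJ^*$.

Put $c=\theta^\theta(1-\theta)^{1-\theta}$. There is $y_0\in\R$ such that
$V(y+y_0)=c(e^{2\alpha y}+e^{-2\beta y})$. By Euler's beta integral,
\[
\frac1{2\pi}\int_\R\frac{e^{ity}}{V(y)}\,dy
=\frac{e^{ity_0}}{2\pi c}\int_\R\frac{e^{(2\beta+it)y}}{1+e^{2\omega y}}\,dy
=e^{ity_0}k(t).
\]
Thus $JJ^*$ is conjugate to $K_W$ by multiplication by $e^{ity_0}$.

If $\alpha=\beta$, then $y_0=0$ and $k>0$. By the Perron--Frobenius theorem, the top
eigenfunction $W^{1/2}\Psi(i\,\cdot)$ of $K_W$ is unique up to a factor and can be taken
positive. If $W$ is even, it is therefore even, and so is $\Psi$.
\end{proof}

\begin{lemma}\label{Lsimple}
All the eigenvalues $E_n[W]$ are simple.
\end{lemma}

\begin{proof}
Let $x_0=-1$ if $\theta\leq\frac12$, and $x_0=1$ otherwise. Let
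\[
m(z):=\frac1{(\zeta(z)-x_0)^2+1}.
\]
This function is real on $\partial\Omega$. It has exactly one pole $z_0$ in $\Omega$,
which is simple, and it is bounded outside any neighbourhood of $z_0$. Also,
\[
\im m=-2|m|^2\,\re(\zeta-x_0)\,\im\zeta .
\]
By the choice of $x_0$, the factor $\re(\zeta-x_0)$ does not vanish on the ray
$\arg\zeta=\pi\theta$. Hence $\im m$ has a strict constant sign on the imaginary axis.

Let $\Psi\neq0$ be an eigenfunction with eigenvalue $E$, and suppose that
$\Psi(z_0)=0$. Then $m\Psi\in H^2(-\beta,\alpha)$, so
$\cA(m\Psi,\Psi)=E\,\cB_W(m\Psi,\Psi)$. The left side is real. The imaginary part of the
right side is $\frac E{2\pi}\int\im m(it)\,|\Psi(it)|^2W(t)\,dt$, which is not zero.
This is a contradiction. So evaluation at $z_0$ is injective on each eigenspace.
\end{proof}

\subsection{Proof of Theorem \ref{Topt}}

Expand $u$ in an orthonormal basis of spherical harmonics. By Lemma \ref{Ldict}, the
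three quadratic forms in \eqref{Hir} split into sums over the basis. By \eqref{EW} and
Lemmas \ref{Lkernel} and \ref{Lsimple}, the spectrum of $H$ on a sector of degree
$\ell$ consists of the simple eigenvalues $E_n(\frac N2+\ell)$.

For $\lambda\geq\frac12$, Lemma \ref{LM} gives
$\cB_{1/M_\lambda}(\Psi)>\cB_{1/M_{\lambda+1}}(\Psi)$ for all $\Psi\neq0$. We apply the
min--max principle for $\lambda$ on the span of the first $n+1$ eigenfunctions for
$\lambda+1$, and we obtain $E_n(\lambda)<E_n(\lambda+1)$. Hence the bottom of the
spectrum of $H$ is the simple eigenvalue $E_0(\frac N2)$, and its normalized
eigenfunction $Q$ is radial. Since $H$ commutes with complex conjugation, $Q$ can be
taken real.

Put $A(u)=\||x|^\alpha u\|^2$ and $B(u)=\|(-\Delta)^{\beta/2}u\|^2$. Then
\begin{equation}\label{AMGM}
A(u)^\theta B(u)^{1-\theta}\leq\theta A(u)+(1-\theta)B(u)=\langle u,Hu\rangle,
\end{equation}
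with equality if and only if $A(u)=B(u)$. The left side is invariant under the unitary
dilations $u\mapsto\rho^{N/2}u(\rho\,\cdot)$, and every $u\neq0$ has a dilate with
$A=B$. It follows that $\mu_N=E_0(\frac N2)$, that $A(Q)=B(Q)$, and that the optimizers
are exactly the elements of $\cM$. The same result in dimension $N+2\ell$ gives
$\mu_{N+2\ell}=E_0(\frac N2+\ell)$.

If $\alpha=\beta$, the function $h$ that corresponds to $Q$ is even by Lemma
\ref{Lkernel}. So $\widehat Q=Q$ by Proposition \ref{Pnormal} and Lemma \ref{Ldict}.
\qed

\section{The sharp constant: proofs of Theorems \ref{Tconst} and \ref{Tasym}}
\label{Sconst}

\subsection{Proof of Theorem \ref{Tconst}}

Let $W=1/M$ and $E_j=E_j(\frac N2)$. For $n>\frac1{2\kappa}$ we have $W\in L^n$ by Lemma
\ref{LM}. Since $\prod_jW(t_j)\leq\frac1n\sum_jW(t_j)^n$, the integral of the absolute
value in \eqref{defT} is at most $\|k\|_\infty\|k\|_1^{n-1}\int W^n<\infty$.

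Let $K^{(R)}$ be the compression of $K_W$ to $L^2(-R,R)$. Its kernel is continuous and
positive semidefinite. By Mercer's theorem, $\operatorname{tr}(K^{(R)})^n$ is the
integral \eqref{defT} taken over $(-R,R)^n$. As $R\to\infty$, the eigenvalues of
$K^{(R)}$ increase to those of $K_W$. Hence $T_n=\sum_jE_j^{-n}$. This implies
\eqref{ER}. Since $E_0<E_1$, we also have
$T_n=\mu_N^{-n}\big(1+O((E_0/E_1)^n)\big)$, which gives the geometric convergence.

Let $p$ be the smallest integer larger than $\frac1{2\kappa}$. For $|E|<\mu_N$,
\[
Z(E)=\prod_{j\geq0}\Big(1-\frac E{E_j}\Big)
\exp\Big(\sum_{1\leq n<p}\frac{E^n}{nE_j^n}\Big).
\]
The product is entire because $\sum_jE_j^{-p}<\infty$, and its zeros are the $E_j$.

If $2\kappa>1$, then $p=1$ and $Z(E)=\det(1-EK_W)$. Fredholm's expansion gives
\[
Z(E)=\sum_{n\geq0}\frac{(-E)^n}{n!}\int_{\R^n}
\det\big(k(t_i-t_j)\big)_{i,j\leq n}\prod_{j=1}^nW(t_j)\,dt .
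\]
Indeed, this holds for $K^{(R)}$, and each coefficient passes to the limit by monotone
convergence. With $x_j=\frac{\pi t_j}{2\omega}$, Cauchy's determinant formula reads
\[
\det\Big(\frac{\sin\pi\theta}{\sin(\pi\theta+i(x_j-x_l))}\Big)_{j,l\leq n}
=\prod_{j<l}\frac{\sinh^2(x_j-x_l)}{\sinh^2(x_j-x_l)+\sin^2\pi\theta}
=e^{-4\pi\sum_{j<l}G(t_j-t_l)} .
\]
This proves \eqref{gas}.\qed

\subsection{The harmonic approximation}

For $\lambda>0$, let
\[
\varepsilon:=\Big(\frac{q_\lambda}{2\omega}\Big)^{1/4},\qquad
\eta:=2\alpha\beta\varepsilon^2=\frac{\kappa q_\lambda}{\varepsilon^2}.
\]
Then $\eta^2=2\kappa\alpha\beta q_\lambda$. For $\lambda=\frac N2$, this $\eta$ is the
number in Theorem \ref{Tasym}.

\begin{lemma}\label{Lharm}
Let $(\alpha,\beta,\lambda)$ run through a sequence along which
$\omega\varepsilon\to0$ and $\lambda\varepsilon\to\infty$. Then, for each fixed $n$,
\[
\log E_n(\lambda)=2\kappa\Lambda_\lambda(0)+(2n+1)\eta+o(\eta).
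\]
\end{lemma}

\begin{proof}
The assumptions imply that $\eta\to0$ and $\alpha\beta/\lambda^2\to0$. Set
\[
v(y):=\frac{V(\varepsilon y)-1}{\eta},\qquad
w(t):=\frac1\eta\Big(1-\frac{M_\lambda(0)}{M_\lambda(t/\varepsilon)}\Big).
\]
Both functions are nonnegative and monotone on each half-line. We have $V(0)=1$,
$V'(0)=0$ and $e^{-2\omega|y|}\leq V''(y)/(4\alpha\beta)\leq e^{2\omega|y|}$. Therefore
\[
y^2e^{-2\omega\varepsilon|y|}\leq v(y)\leq y^2e^{2\omega\varepsilon|y|}.
\]
By \eqref{Mquad}, $w(t)\leq t^2$ and $w(t)\to t^2$ locally uniformly. For $\|f\|=1$ and
$h=\varepsilon^{-1/2}f(\cdot/\varepsilon)$,
\begin{equation}\label{quot}
\frac{\cA(\widetilde h)}{M_\lambda(0)\,\cB_{1/M_\lambda}(\widetilde h)}
=\frac{1+\eta\int v|f|^2}{1-\eta\int w|\widehat f|^2}
\geq1+\eta\Big(\int v|f|^2+\int w|\widehat f|^2\Big).
\end{equation}
Put $e_n:=(E_n(\lambda)/M_\lambda(0)-1)/\eta$. Testing the equality in \eqref{quot} on
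the span of the first $n+1$ Hermite functions gives $\limsup e_n\leq2n+1$.

Conversely, on the span of the first $n+1$ eigenfunctions, \eqref{quot} gives
\[
\int v|f|^2+\int w|\widehat f|^2\leq e_n\|f\|^2 .
\]
By the monotonicity and the convergence of $v$ and $w$, orthonormal bases of these
spaces are tight both in $y$ and in $t$. Hence they are precompact in $L^2$. Along a
subsequence on which $e_n\to\liminf e_n$, we obtain a limit space of dimension $n+1$. By
Fatou's lemma, $\int y^2|f|^2+\int t^2|\widehat f|^2\leq(\liminf e_n)\|f\|^2$ on this
space. The min--max principle for the harmonic oscillator gives
$\liminf e_n\geq2n+1$.

So $e_n\to2n+1$. To conclude, we note that
$\log M_\lambda(0)=2\kappa\Lambda_\lambda(0)+O(\eta^2)$ by \eqref{Mzero}.
\end{proof}

\subsection{Proof of Theorem \ref{Tasym}}

Let $\lambda=\frac N2$. The lower bound in \eqref{twosided} holds because $V>1$ almost
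everywhere, $M\geq M(0)$, and the infimum is attained.

For the upper bound, let $|h|^2$ be the centered Gaussian probability density with
variance $x/(2\alpha\beta)$, where $x>0$ and $h>0$. Then
$\|e^{\alpha y}h\|^{2\theta}\|e^{-\beta y}h\|^{2(1-\theta)}=e^x$. Also,
$|\widetilde h(it)|^2/2\pi$ is the centered Gaussian density with variance
$\alpha\beta/(2x)$. By \eqref{Mquad},
\[
\frac1{2\pi}\int\frac{|\widetilde h(it)|^2}{M(t)}\,dt
\geq\frac1{M(0)}\Big(1+\frac{\eta^2}{2x}\Big)^{-1/2}.
\]
Proposition \ref{Pnormal} now gives
$\mu_N\leq M(0)e^x\big(1+\frac{\eta^2}{2x}\big)^{1/2}$. The choices $x=\frac\eta2$ and
$x=\frac12$ prove \eqref{twosided}.

(i) As $\lambda\to\infty$, we have $q_\lambda\sim\lambda^{-2}$ and
$\Lambda_\lambda(0)=\log\lambda-\frac1\lambda+O(\lambda^{-2})$. Thus $\varepsilon$ is of
order $\lambda^{-1/2}$, Lemma \ref{Lharm} applies, and
$\eta/(2\kappa)\sim\lambda^{-1}\sqrt{\omega/2}$. We obtain
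\begin{equation}\label{largeN}
E_n(\lambda)^{1/(2\kappa)}=\lambda-1+(2n+1)\sqrt{\frac{\alpha+\beta}2}+o(1),
\qquad\lambda\to\infty .
\end{equation}
The case $n=0$ is (i).

(ii) Here $\varepsilon$ is of order $\delta^{-1/4}$, so Lemma \ref{Lharm} applies again.
We have $2\kappa=\delta$ and $\eta=q_\lambda^{1/2}\delta^{3/2}$, which gives (ii).

(iii) By \eqref{twosided}, $\log\mu_N=\log M(0)+O(\log\delta)$. Let $G_1$ denote the
function $G$ for $\alpha=\beta=1$. Then $G(t)=G_1(t/\delta)$, $\int2G_1=1$, and
\[
G_1(s)=\frac1{2\pi}\log\coth\frac{\pi|s|}4
=\frac1\pi\sum_{j\text{ odd}}\frac{e^{-j\pi|s|/2}}j .
\]
For $\delta\geq1$, the difference $\Lambda_\lambda(\delta s)-\log|\delta s|$ is bounded
in absolute value by $C+\log(1+1/|s|)$, and it tends to zero pointwise. Hence, with
Euler's constant $\gamma$,
\[
\frac{\log M(0)}\delta-\log\delta\ \longrightarrow\ 2\int_\R G_1(s)\log|s|\,ds
=-\gamma-\log\frac\pi2-\frac8{\pi^2}\sum_{j\text{ odd}}\frac{\log j}{j^2}.
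\]
Let $\zeta_R$ be the Riemann zeta function. Differentiating
$\sum_{j\text{ odd}}j^{-s}=(1-2^{-s})\zeta_R(s)$ at $s=2$, we see that the last term
equals $\frac13\log2+\zeta_R'(2)/\zeta_R(2)$. The classical identity
$\zeta_R'(2)/\zeta_R(2)=\gamma+\log2\pi-12\log\mathsf A$ then shows that the limit is
$\frac73\log2-12\log\mathsf A$.\qed

\section{Sharp stability: proof of Theorem \ref{Tstab}}\label{Sstab}

To pass from \eqref{chain} to \eqref{stab} we must show that the first excited level of
$H$ has degree $1$, that is, $E_1(\frac N2)\geq E_0(\frac N2+1)$. In case (a), we will
place the number $(1+\frac{4\delta}N)\mu_N$ between these two levels.

\subsection{The radial gap}

We use the FKG inequality in the following form \cite[Theorem 4.2]{KR}. Let $\varrho$ be
a probability density on $(0,\infty)^n$ such that
$\varrho(x\vee x')\varrho(x\wedge x')\geq\varrho(x)\varrho(x')$, where $\vee$ and
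$\wedge$ act coordinatewise. Then any two bounded, coordinatewise nondecreasing
functions have nonnegative covariance with respect to $\varrho$.

\begin{lemma}\label{Lradial}
Let $\alpha=\beta=\delta\geq1$ and $\lambda>0$. Then
$E_1(\lambda)\geq(1+\frac{2\delta}\lambda)E_0(\lambda)$.
\end{lemma}

\begin{proof}
\emph{Step 1: comparison with the harmonic oscillator.} After the substitution
$t\mapsto\delta t$ in Lemma \ref{Lkernel}, the numbers $E_n(\lambda)$ are the values
$E_n[W]$ of the problem with $\alpha=\beta=1$ and the weight
\[
W=\exp\big(-2\,G_1*\delta\Lambda_\lambda(\delta\,\cdot)\big).
\]
For the rest of the proof, $E_n[\,\cdot\,]$, $\cA$ and $k$ refer to $\alpha=\beta=1$. Let
$W_*:=\exp(-2\,G_1*\Lambda_{\lambda/\delta})$. By \eqref{HO} and \eqref{EW},
$E_n[W_*]=\frac\lambda\delta+2n$.

We claim that $\rho:=W/W_*$ is nonincreasing on $(0,\infty)$. Put
$R(t):=\delta\Lambda_\lambda(\delta t)-\Lambda_{\lambda/\delta}(t)$. By \eqref{Gauss},
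\[
R'(t)=\int_0^\infty e^{-\lambda\tau/\delta}
\Big(\tau\coth\frac\tau\delta-\tau\coth\tau\Big)\sin t\tau\,d\tau .
\]
The function $f(\tau)=\tau\coth\tau$ is convex. So the bracket, which equals
$\delta f(\tau/\delta)-f(\tau)$, is nonincreasing, and it is also nonnegative. The sine
transform of a nonnegative nonincreasing function is nonnegative. Hence $R'\geq0$ on
$(0,\infty)$, and the claim follows from \eqref{conv}.

\emph{Step 2: the second eigenvalue.} Let $b(t):=\tanh^2\frac{\pi t}4$. We show that
$E_1[W]=E_0[bW]$. The same argument applies to $W_*$.

The function $S(z)=\tan\frac{\pi z}4$ is bounded in the strip $|\re z|<1$, vanishes only
at $0$, has modulus $1$ on the boundary, and satisfies $|S(it)|^2=b(t)$. Multiplication
by $S$ maps $H^2(-1,1)$ onto the subspace $\{\Psi(0)=0\}$, and
\[
\cA(S\Phi)=\cA(\Phi),\qquad\cB_W(S\Phi)=\cB_{bW}(\Phi).
\]
This subspace has codimension one, so $E_1[W]\geq E_0[bW]$. Conversely, let $\Psi$ and
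$\Phi$ be minimizers for $W$ and $bW$. They are even by Lemma \ref{Lkernel}. So $\Psi$
and $S\Phi$ have opposite parities, and they are orthogonal for both $\cA$ and $\cB_W$.
Testing on their span gives $E_1[W]\leq E_0[bW]$.

\emph{Step 3: the correlation inequality.} On even functions, $k$ acts as the kernel
\[
k_e(s,t):=k(s-t)+k(s+t)
=\frac{\cosh\frac{\pi s}4\cosh\frac{\pi t}4}{\cosh\frac{\pi s}2+\cosh\frac{\pi t}2},
\qquad s,t>0 .
\]
Let $F$ be one of the weights $W_*$, $bW_*$, $\rho W_*$, $b\rho W_*$. Each of them is
even and $O((1+|t|)^{-1})$. For $n\geq2$, let
\[
I_n[F]:=\int_{(0,\infty)^n}\prod_{j=1}^nk_e(t_j,t_{j+1})F(t_j)\,dt,\qquad t_{n+1}=t_1 .
\]
As in the proof of Theorem \ref{Tconst}, $I_n[F]$ is finite and equals the trace of
$K_F^n$ on even functions. By Lemma \ref{Lkernel}, $I_n[F]^{1/n}\to1/E_0[F]$.

We have $\partial_s\partial_t\log k_e>0$ for $s,t>0$. Therefore the normalized integrand
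of $I_n[W_*]$ satisfies the hypothesis of the FKG inequality. The bounded function
$\prod_jb(t_j)$ is nondecreasing, and the bounded function $\prod_j\rho(t_j)$ is
nonincreasing. Thus
\[
I_n[b\rho W_*]\,I_n[W_*]\leq I_n[bW_*]\,I_n[\rho W_*].
\]
We take $n$-th roots, let $n\to\infty$, and use Step 2. This gives
\[
\frac{E_1[W]}{E_0[W]}\geq\frac{E_1[W_*]}{E_0[W_*]}=1+\frac{2\delta}\lambda .\qedhere
\]
\end{proof}

\subsection{The angular gap}

\begin{lemma}\label{Langular}
Let $\alpha=\beta=\delta\geq1$ and $\lambda\geq1$. Then
$E_0(\lambda+1)<(1+\frac{2\delta}\lambda)E_0(\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{defM},
\[
\log\frac{M_{\lambda+1}(t)}{M_\lambda(t)}\leq
I:=\int_0^\infty e^{-\lambda\tau}\tanh(\delta\tau)\Big(1+\tanh\frac\tau2\Big)
\frac{d\tau}\tau .
\]
So $E_0(\lambda+1)\leq e^IE_0(\lambda)$ by \eqref{EW}. Put $a=2\delta\geq2$ and
$d(\tau):=e^{-a\tau}-\tanh\frac\tau2$. Frullani's formula and the identity
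$1-e^{-a\tau}=(1+e^{-a\tau})\tanh\frac{a\tau}2$ give
\[
L(\lambda):=\log\Big(1+\frac a\lambda\Big)-I
=\int_0^\infty e^{-\lambda\tau}\tanh\frac{a\tau}2\;d(\tau)\,\frac{d\tau}\tau .
\]
We must show that $L(\lambda)>0$.

The function $d$ is positive on an interval $(0,\tau_0)$ and negative on
$(\tau_0,\infty)$. Hence, if $f\geq0$ and $\varphi>0$ is nonincreasing, then
\begin{equation}\label{sign}
\int_0^\infty\varphi f\,d(\tau)\,d\tau\geq\varphi(\tau_0)\int_0^\infty f\,d(\tau)\,d\tau .
\end{equation}
With $\varphi=e^{-(\lambda-1)\tau}$, this reduces the problem to $\lambda=1$. By scaling,
\[
\int_0^\infty\Big(e^{-a\tau}\tanh\frac{a\tau}2-e^{-\tau}\tanh\frac\tau2\Big)
\frac{d\tau}\tau=0 .
\]
We subtract this from $L(1)$, and we use
$2e^{-\tau}\tanh\frac\tau2=(1-e^{-\tau})(1-\tanh\frac\tau2)$. The result is
\[
L(1)=\int_0^\infty\frac{1-e^{-\tau}}\tau\,\frac{d(\tau)}{e^{a\tau}+1}\,d\tau .
\]
By \eqref{sign} with $\varphi=(1-e^{-\tau})/\tau$, it is enough to note that
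\[
\int_0^\infty\frac{d(\tau)}{e^{a\tau}+1}\,d\tau
\geq\int_0^\infty\frac{e^{-a\tau}-\tau/2}{e^{a\tau}+1}\,d\tau
=\frac{1-\log2}a-\frac{\pi^2}{24a^2},
\]
which is positive for $a\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{Tstab}}

Both sides of \eqref{chain} are invariant under the unitary dilations. So we may assume
that equality holds in \eqref{AMGM}. Then, by Theorem \ref{Topt},
\begin{align*}
\mathcal D(u)&=\sum_{\ell\geq0}\langle u_\ell,(H-\mu_N)u_\ell\rangle\\
&\geq\Big(E_1\big(\tfrac N2\big)-\mu_N\Big)\|u_0-\langle u_0,Q\rangle Q\|^2
+\sum_{\ell\geq1}(\mu_{N+2\ell}-\mu_N)\|u_\ell\|^2 ,
\end{align*}
and all the coefficients are positive. This proves \eqref{chain}.

Let $\ell\geq1$, and let $\phi$ be an eigenfunction of degree $\ell$ with eigenvalue
$\mu_{N+2\ell}$. Its sector is invariant under dilations, so
$A(\phi)=B(\phi)=\mu_{N+2\ell}\|\phi\|^2$ by \eqref{AMGM}. For $u=Q+\phi$ we then have
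$A(u)=B(u)=\mu_N+\mu_{N+2\ell}\|\phi\|^2$, and therefore
\begin{equation}\label{equal}
\mathcal D(Q+\phi)=(\mu_{N+2\ell}-\mu_N)\|\phi\|^2 .
\end{equation}
Thus the coefficient $\mu_{N+2\ell}-\mu_N$ is sharp.

In case (a), Lemmas \ref{Lradial} and \ref{Langular} with $\lambda=\frac N2$ give
$E_1(\frac N2)>\mu_{N+2}$. For case (b), \eqref{largeN} gives
\[
E_1\big(\tfrac N2\big)^{1/(2\kappa)}-\mu_{N+2}^{1/(2\kappa)}
\ \longrightarrow\ \sqrt{2(\alpha+\beta)}-1\qquad(N\to\infty).
\]
So $E_1(\frac N2)>\mu_{N+2}$ for large $N$ if $\alpha+\beta>\frac12$. The opposite
inequality holds for large $N$ if $\alpha+\beta<\frac12$, as stated in the introduction.

In both cases (a) and (b), every coefficient in \eqref{chain} is therefore at least
$\mu_{N+2}-\mu_N$. Since the elements of $\cM$ are radial,
\[
\inf_{v\in\cM}\|u-v\|^2=\inf_{v\in\cM}\|u_0-v\|^2+\sum_{\ell\geq1}\|u_\ell\|^2 .
\]
This proves \eqref{stab}. By \eqref{equal} with $\ell=1$, equality holds in
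\eqref{stab} for $u=Q+\phi\notin\cM$.\qed

\end{document}
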